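\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\Ae}{\mathcal{A}_\epsilon(u)}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[A Short Proof of Rectifiability]{A Short Proof of Rectifiability for the Singular Set of Harmonic Maps into Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

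\begin{document}

\begin{abstract}
Gromov and Schoen showed that the singular set of a harmonic map from a domain in $\R^m$ into an $F$-connected complex has codimension at least $2$. Dees proved that this set is $(m-2)$-rectifiable, with a Minkowski bound for its points of order greater than one. We give a short proof of both of these results of Dees. It uses no Reifenberg theorem, no inductive covering, and no square function criterion for rectifiability. A linear identity for the energy density produces approximating planes, an entropy computation turns them into the Minkowski bound, and martingale convergence produces tangent planes. The argument applies to the points of order at least $1+\epsilon$ of a harmonic map into any complete CAT(0) space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gromov and Schoen \cite{GS} introduced harmonic maps into Euclidean buildings in order to prove $p$-adic superrigidity. Such a map is regular at a point if it sends a neighborhood of the point into a single flat, and the Bochner argument behind superrigidity needs the remaining points to be few. For $F$-connected complexes, which include the locally finite Euclidean buildings, they showed that the singular points form a set of Hausdorff codimension at least $2$.

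Dees \cite{D} strengthened this to rectifiability; Alper \cite{A} had treated maps into trees. The proof in \cite{D} follows the scheme of Naber and Valtorta \cite{NV}, in the form given to it by De Lellis, Marchese, Spadaro and Valtorta \cite{DMSV}. It has four parts: a bound for the mean flatness of a measure by the pinching of the frequency, the discrete Reifenberg theorem of \cite{NV}, an inductive covering argument, and the rectifiability theorem of Azzam and Tolsa \cite{AT}. The later results of Breiner and Dees \cite{BD} and of Stoner and Sun \cite{SS} on the singular strata also rest on the Naber--Valtorta scheme, for which see the notes \cite{DV}.

Here we keep the idea of the first part and do without the other three. We prove the following two theorems, which are the main results of \cite{D}. In them, $\Omega\subset\R^m$ is open, $m\geq2$, $\Si(u)$ is the singular set, and $\Si_0(u)$ is the set of singular points of order greater than $1$. We write $B_r(S)$ for the open $r$-neighborhood of a set $S$, and $|B_r(S)|$ for its volume.

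\begin{theorem}\label{thm:main}
If $X$ is an $F$-connected complex and $u:\Omega\to X$ is a minimizing map, then $\Si(u)$ is countably $(m-2)$-rectifiable.
\end{theorem}

\begin{theorem}\label{thm:high}
For $u$ as in Theorem \ref{thm:main} and compact $K\subset\Omega$,
\[
|B_r(\Si_0(u)\cap K)|\leq C(K,u)\,r^2\qquad(0<r<1),
\]
and $\Ha^{m-2}(\Si_0(u)\cap K)<\infty$. Moreover, $\Si_0(u)$ is countably $(m-2)$-rectifiable.
\end{theorem}

Both follow from a statement in which the simplicial structure plays no role. Let $\Ae$ be the set of all points of order at least $1+\epsilon$.

\begin{theorem}\label{thm:cat}
Let $X$ be a complete CAT(0) space, $u:\Omega\to X$ a minimizing map, $K\subset\Omega$ compact and $\epsilon>0$. Then $\Ae\cap K$ is countably $(m-2)$-rectifiable, has finite $\Ha^{m-2}$ measure, and satisfies $|B_r(\Ae\cap K)|\leq C(K,u,\epsilon)\,r^2$ for $0<r<1$.
\end{theorem}

Two ideas shorten the proof. The first is to study the homogeneity of the scalar function $|\nabla u|^2$ in place of that of $u$. This removes the need for conical targets, smoothed frequencies, comparison of frequencies at different points, and compactness of maps. The second is to count the points of a net by choosing one at random and observing it through Gaussian noise of decreasing size. Near a $k$-plane, halving the noise reveals about $k$ bits at most, and the errors are summable. The nonnegative term discarded in this count is what gives rectifiability.

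Several ingredients are borrowed. The principle that pinching controls squared distances to planes, and is summable over scales, comes from \cite{NV,DMSV,D}. The deduction of Theorem \ref{thm:main} from Theorem \ref{thm:high} is that of \cite{D}, modeled on \cite{GS}. Our geometric statements, Theorems \ref{thm:mink} and \ref{thm:rect}, belong to the family of results in \cite{BJ,DT,AT,NV,ENV}; what we contribute is their proof. The process used there is Eldan's stochastic localization \cite{E}, in the version of \cite{LV} and with the Bayesian description of \cite{EM,KP}. The entropy identity is due to Duncan \cite{Du} and to Guo, Shamai and Verd\'u \cite{GSV}, and Wu and Verd\'u \cite{WV} related it to the dimension of a measure. We do not know of an earlier use of these tools for estimates of Reifenberg type. We do not treat the lower strata studied in \cite{BD,SS}.

\section{Preliminaries}\label{sec:prelim}

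We first recall what is needed from \cite{GS,KS}, and then reduce the theorems above to three key statements.

\subsection{Nonpositively Curved Spaces and $F$-Connected Complexes}

Let $(X,d)$ be a complete CAT(0) space. A map $u:\Omega\to X$ is {\bf minimizing} if it minimizes energy among maps with the same boundary values, in the sense of \cite{KS} or, for complexes, of \cite{GS}. Such a map is locally Lipschitz \cite[Theorem 2.4.6]{KS}. It has a {\bf pull-back tensor} $g$, a locally bounded field of nonnegative symmetric matrices such that $g(v,v)$ is the squared speed of $u$ in the direction $v$ \cite[Section 2.3]{KS}. For a complex embedded in Euclidean space, $g_{ij}=\langle\partial_iu,\partial_ju\rangle$. The {\bf energy density} is $e:=\tr g=|\nabla u|^2$.

\begin{definition}
Let $\Omega^*\subset\Omega$ be the relatively closed set of points having no neighborhood on which $u$ is constant. For $x\in\Omega^*$ and $\overline B_r(x)\subset\Omega$, the {\bf energy}, {\bf height} and {\bf frequency} are
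\[
E(x,r):=\int_{B_r(x)}e,\qquad H(x,r):=\int_{\partial B_r(x)}d^2(u,u(x)),\qquad I(x,r):=\frac{rE(x,r)}{H(x,r)}.
\]
\end{definition}

The height is positive because $d^2(u,u(x))$ is subharmonic, so $I$ is continuous. It is nondecreasing in $r$, and the {\bf order} $\Ord_u(x):=\lim_{r\to0}I(x,r)$ is upper semicontinuous and at least $1$ (see \cite[Section 2]{GS} and Section \ref{sec:var} below). In particular,
\[
\Ae:=\{x\in\Omega^*:\Ord_u(x)\geq1+\epsilon\}
\]
is relatively closed in $\Omega$.

\begin{definition}
A locally finite CAT(0) complex of dimension $n$ is {\bf $F$-connected} if every pair of adjacent simplices lies in a {\bf flat}, meaning a totally geodesic subcomplex isometric to a subset of $\R^n$. The {\bf singular set} $\Si(u)\subset\Omega^*$ consists of the points with no neighborhood mapped into a flat, and $\Si_0(u):=\{x\in\Si(u):\Ord_u(x)>1\}$.
\end{definition}

As in \cite{GS}, a neighborhood of a point of the complex is identified with a neighborhood of the vertex of its tangent cone. We use $F$-connectedness only through the next theorem.

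\begin{theorem}[{\cite[Theorem 6.3]{GS}}]\label{thm:GS}
Let $X$ be $F$-connected of dimension $n$, and let $u:\Omega\to X$ be minimizing.
\begin{enumerate}
\item If $u(\Omega)$ lies in a compact set $K_0$, there is $\epsilon=\epsilon(m,K_0)>0$ such that $\Ord_u$ takes no value in $(1,1+\epsilon)$.
\item If $\Ord_u(x)=1$, then $u$ maps a ball about $x$ into a totally geodesic subcomplex isometric to $\R^j\times X_1$, where $j\geq1$ and $X_1$ is $F$-connected of dimension $n-j$.
\end{enumerate}
\end{theorem}

A set is {\bf countably $k$-rectifiable} if, apart from an $\Ha^k$-null set, it is contained in countably many Lipschitz images of $\R^k$. One may equivalently use $C^1$ submanifolds of dimension $k$ \cite[Theorem 15.21]{M}.

\begin{proof}[Proof of Theorems \ref{thm:high} and \ref{thm:main}, given Theorem \ref{thm:cat}]
Applying Theorem \ref{thm:GS}(1) on a relatively compact neighborhood of $K$, we find $\epsilon>0$ with $\Si_0(u)\cap K\subset\Ae\cap K$. Since $\Omega$ is a countable union of compact sets, Theorem \ref{thm:high} follows.

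For Theorem \ref{thm:main} we use induction on $n=\dim X$; when $n=0$ there are no singular points. On a ball $B$ about a point of order $1$, write $u=(u_1,u_2):B\to\R^j\times X_1$ as in Theorem \ref{thm:GS}(2). Then $u_2$ is minimizing, and $\Si(u)\cap B\subset\Si(u_2)$ is countably $(m-2)$-rectifiable by induction. Countably many such balls cover $\Si(u)\setminus\Si_0(u)$, and Theorem \ref{thm:high} accounts for $\Si_0(u)$.
\end{proof}

\subsection{Key Theorems}

We work in the following normalized situation.

\begin{assumption}\label{ass}
The map $u:\Omega\to X$ is minimizing, $\overline B_{10}(0)\subset\Omega$, and $S\subset\overline B_1(0)\cap\Omega^*$ is a compact set such that
\[
1+\epsilon\leq I(x,r)\leq\Lambda\qquad\text{for all }x\in S,\ 0<r\leq9.
\]
\end{assumption}

\begin{definition}\label{def:flat}
Let $0\leq k<m$ and $q,M>0$. A compact set $S\subset\overline B_1(0)$ is {\bf $(k,q,M)$-flat} if there is a Borel function $w:S\times(0,\infty)\to[0,\infty)$ with two properties. First,
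\begin{equation}\label{eq:dini}
\int_0^\infty w(x,\rho)\,\frac{d\rho}{\rho}\leq M\qquad\text{for all }x\in S.
\end{equation}
Second, for each $x_0\in S$ and $0<r\leq1$ there is an affine $k$-plane $L$ such that
\begin{equation}\label{eq:flat}
\frac{\dist(x,L)^2}{r^2}\leq\Big(\frac\rho r\Big)^qw(x,\rho)\qquad\text{for all }x\in S,\ \rho\geq r+|x-x_0|.
\end{equation}
\end{definition}

The main case of \eqref{eq:flat} is that of $\rho$ comparable to $r$. For distant points we allow a polynomial loss, which a Gaussian weight will absorb.

\begin{theorem}\label{thm:flat}
Under Assumption \ref{ass}, $S$ is $(m-2,q,M)$-flat, with $q$ and $M$ depending only on $m,\epsilon,\Lambda$.
\end{theorem}

\begin{theorem}\label{thm:mink}
If $S$ is $(k,q,M)$-flat, then $\Ha^k(S)\leq C$ and $|B_r(S)|\leq Cr^{m-k}$ for $0<r\leq1$, where $C=C(m,q,M)$.
\end{theorem}

\begin{theorem}\label{thm:rect}
If $S$ is $(k,q,M)$-flat, then $S$ is countably $k$-rectifiable.
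\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
Choose $\sigma>0$ with $10\sigma<\dist(K,\partial\Omega)$. The continuous function $I(\cdot,9\sigma)$ is bounded by some $\Lambda$ on the compact set $\Ae\cap K$. Cover $K$ by finitely many closed balls of radius $\sigma$ centered in $K$. After rescaling, the part of $\Ae\cap K$ in each ball satisfies Assumption \ref{ass}. The three theorems give rectifiability, finite measure, and the volume bound for $r\leq\sigma$. For $\sigma<r<1$ the volume bound is trivial.
\end{proof}

\subsection{Sketch of the Paper's Organization}

Section \ref{sec:var} derives the monotonicity formula with its full remainder. Section \ref{sec:pinch} uses the remainder to show that $e$ is nearly homogeneous when the frequency is nearly constant, and Section \ref{sec:flat} deduces Theorem \ref{thm:flat}. In these sections $C$ depends only on $m,\epsilon,\Lambda$.

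Sections \ref{sec:mink} and \ref{sec:rect} prove Theorems \ref{thm:mink} and \ref{thm:rect}, and do not mention harmonic maps. From probability they use the Cameron--Martin formula, It\^o's formula, the almost sure convergence of $L^1$-bounded continuous submartingales, and the triviality of the tail $\sigma$-field of Brownian motion; see \cite{RY}. From geometric measure theory they use the following classical facts.

\begin{theorem}[{\cite[Theorems 6.2 and 15.19]{M}}]\label{thm:classical}
Let $0<k<m$, and let $S\subset\R^m$ be compact with $\Ha^k(S)<\infty$.
\begin{enumerate}
\item For $\Ha^k$-a.e.\ $x\in S$, we have $0<\limsup_{r\to0}r^{-k}\Ha^k(S\cap B_r(x))<\infty$.
\item Suppose that for $\Ha^k$-a.e.\ $x\in S$ there is an orthogonal projection $Q$ of rank $m-k$ such that, for every $s>0$,
\[
\lim_{r\to0}r^{-k}\Ha^k\big(\{y\in S\cap B_r(x):|Q(y-x)|\geq s|y-x|\}\big)=0.
\]
Then $S$ is countably $k$-rectifiable.
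\end{enumerate}
\end{theorem}

\section{Variational Formulae and Useful Identities}\label{sec:var}

In this section and the next we fix $x\in\Omega^*$, translate it to the origin, and drop it from the notation. The variable in the domain is $y$, and
\[
f:=\tfrac12d^2(u,u(0)),\qquad\nu:=\Delta f-e.
\]

\begin{lemma}\label{lem:var}
The distribution $\nu$ is a nonnegative Radon measure, and
\begin{equation}\label{eq:stat}
\nabla e=2\dv g
\end{equation}
in the sense of distributions. At almost every point, the quadratic form
\[
\Gamma(v,c):=g(v,v)+2c\,\partial_vf+2c^2f
\]
on $\R^m\times\R$ is nonnegative.
\end{lemma}

\begin{proof}
The first two assertions are the usual target and domain variation formulae. The inequality $\Delta f\geq e$ is \cite[Proposition 2.2]{GS}; see \cite[Section 3]{LS} for general CAT(0) targets. For a smooth compactly supported vector field $V$, changing variables in the energy of $u\circ(\mathrm{id}+tV)$ and differentiating at $t=0$ gives $\int(2\sum_{i,j}g_{ij}\partial_iV^j-e\dv V)=0$, which is \eqref{eq:stat}. Finally, the function $h=d(u,u(0))$ satisfies $(\partial_vh)^2\leq g(v,v)$ by the triangle inequality, so $\Gamma(v,c)\geq(\partial_vh+ch)^2$.
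\end{proof}

For $\alpha\in\R$ put $R_\alpha(y):=\Gamma(y,-\alpha)$. For a Euclidean target this is $|y\cdot\nabla u-\alpha(u-u(0))|^2$. The Cauchy--Schwarz inequality for $\Gamma$, pairing $(y,-\alpha)$ with $(v,0)$ and with $(0,1)$, gives
\begin{equation}\label{eq:cs}
|gy-\alpha\nabla f|^2\leq eR_\alpha,\qquad|y\cdot\nabla f-2\alpha f|^2\leq2fR_\alpha.
\end{equation}

\begin{proposition}\label{prop:mono}
The functions $H$ and $I$ are locally Lipschitz and nondecreasing, and for almost every $r$,
\begin{equation}\label{eq:mono}
\tfrac12rH(r)I'(r)=\int_{\partial B_r}R_{I(r)}+rI(r)\,\nu(B_r).
\end{equation}
Under Assumption \ref{ass}, if $x\in S$ and $0<r\leq\rho\leq9$, then
\begin{gather}
\int_{B_r}2f\leq rH(r)\leq r^2E(r),\label{eq:height}\\
E(\rho)\leq\Lambda^2(\rho/r)^{m-2+2\Lambda}E(r).\label{eq:doubling}
\end{gather}
\end{proposition}

\begin{proof}
Since $u$ is locally Lipschitz, so are $E$, $H$ and $I$. Test \eqref{eq:stat} with $\phi(|y|)y$ and $\Delta f=e+\nu$ with $\phi(|y|)$, and let $\phi$ increase to the indicator function of $[0,r)$. For almost every $r$ this gives
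\[
rE'=(m-2)E+\frac2r\int_{\partial B_r}g(y,y),\qquad\int_{\partial B_r}y\cdot\nabla f=r\big(E+\nu(B_r)\big).
\]
In polar coordinates we also find $rH'=(m-1)H+2\int_{\partial B_r}y\cdot\nabla f\geq0$. Hence, using $IH=rE$,
\[
\tfrac12rHI'=\int_{\partial B_r}\big(g(y,y)-I\,y\cdot\nabla f\big)=\int_{\partial B_r}R_I+I\Big(\int_{\partial B_r}y\cdot\nabla f-rE\Big),
\]
which is \eqref{eq:mono}. The monotonicity of $H$ and the bound $I\geq1$ give \eqref{eq:height}. By \eqref{eq:mono},
\[
r(\log H)'=m-1+2I+\frac{2r\nu(B_r)}{H}\leq m-1+2\Lambda+r(\log I)'.
\]
Thus $r(\log E)'\leq m-2+2\Lambda+2r(\log I)'$, and integration gives \eqref{eq:doubling}.
\end{proof}

\section{The Frequency Pinching}\label{sec:pinch}

Let Assumption \ref{ass} hold, and let $x\in S$ and $0<r\leq9$.

\begin{definition}
The {\bf frequency pinching} at $x$ and scale $r$ is
\[
W(x,r):=\frac1r\int_0^r\big(I(r)-I(s)\big)\,ds=\frac1r\int_0^rsI'(s)\,ds.
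\]
\end{definition}

The first expression shows that $W$ is continuous and $0\leq W\leq\Lambda$. The second, with Fubini's theorem, gives
\begin{equation}\label{eq:sum}
\int_0^9W(x,r)\,\frac{dr}r\leq\int_0^9I'(s)\,ds\leq\Lambda.
\end{equation}

\begin{proposition}\label{prop:pinch}
Write $\alpha=I(r)$, $E=E(r)$ and $W=W(x,r)$. Then
\begin{equation}\label{eq:pinch}
\frac1r\int_{B_r}|gy-\alpha\nabla f|+\frac1{r^2}\int_{B_r}|y\cdot\nabla f-2\alpha f|+\nu(B_{r/2})\leq CE\,W^{1/2}.
\end{equation}
Moreover, if $\psi\in C_c^\infty(B_{r/2})$ and $\int e\psi=0$, then
\begin{equation}\label{eq:test}
\Big|\int e\;y\cdot\nabla\psi\Big|\leq Cr\,\|\nabla\psi\|_\infty\,E\,W^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
On $\partial B_s$ we have $R_\alpha\leq2R_{I(s)}+4(\alpha-I(s))^2f$. By \eqref{eq:mono} and \eqref{eq:height},
\[
\int_{B_r}R_\alpha\leq H(r)\int_0^r\big(sI'(s)+2\Lambda(\alpha-I(s))\big)\,ds\leq Cr^2EW.
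\]
With \eqref{eq:cs}, \eqref{eq:height} and the Cauchy--Schwarz inequality, this bounds the two integrals in \eqref{eq:pinch}. The last term is bounded using \eqref{eq:mono} again:
\[
\tfrac38r^2\nu(B_{r/2})\leq\int_0^rs\,\nu(B_s)\,ds\leq\tfrac12rH(r)W\leq Cr^2E\,W^{1/2}.
\]

By \eqref{eq:stat} we have $2\dv(gy)=y\cdot\nabla e+2e$. Subtracting $2\alpha\Delta f=2\alpha(e+\nu)$ gives the identity
\begin{equation}\label{eq:euler}
y\cdot\nabla e-(2\alpha-2)e=2\dv(gy-\alpha\nabla f)+2\alpha\nu.
\end{equation}
Test it with $\psi$. Since $\int e\psi=0$, the left side gives $-\int e\,y\cdot\nabla\psi$. The right side is estimated by \eqref{eq:pinch} and $\|\psi\|_\infty\leq r\|\nabla\psi\|_\infty$.
\end{proof}

The left side of \eqref{eq:test} involves neither the value $u(x)$ nor the frequency at $x$. This is why different points never have to be compared.

\section{Flatness}\label{sec:flat}

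In the original coordinates, the integral in \eqref{eq:test} is an affine function of $x$ with gradient $-\int e\nabla\psi$. To obtain a plane of codimension $2$, we need two test functions with independent gradients.

\begin{lemma}\label{lem:two}
Under Assumption \ref{ass}, for $x_0\in S$ and $0<r\leq1$ there are $\psi_1,\psi_2\in C_c^\infty(B_r(x_0))$ such that the vectors $\int e\nabla\psi_1$ and $\int e\nabla\psi_2$ are orthonormal, and
\[
\int e\psi_i=0,\qquad\|\nabla\psi_i\|_\infty\leq\frac{C}{E(x_0,r)}\qquad(i=1,2).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Given $x_0$ and $r$, take $\psi_1,\psi_2$ from the lemma and set
\[
\ell_i(x):=\int e(y)\,(y-x)\cdot\nabla\psi_i(y)\,dy.
\]
These affine functions have orthonormal gradients. So $L:=\{\ell_1=\ell_2=0\}$ is an $(m-2)$-plane, and $\dist(\cdot,L)^2=\ell_1^2+\ell_2^2$.

Let $x\in S$ and $r+|x-x_0|\leq\rho\leq3$. Then $B_r(x_0)\subset B_\rho(x)$ and $B_{2\rho}(x)\subset B_{3\rho}(x_0)$. By \eqref{eq:test} at the point $x$ and scale $2\rho$, and \eqref{eq:doubling} at $x_0$,
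\[
|\ell_i(x)|\leq C\rho\,\frac{E(x_0,3\rho)}{E(x_0,r)}\,W(x,2\rho)^{1/2}\leq Cr\Big(\frac\rho r\Big)^{m-1+2\Lambda}W(x,2\rho)^{1/2}.
\]
This is \eqref{eq:flat} for $\rho\leq3$, with $q=2(m-1+2\Lambda)$ and $w(x,\rho)=CW(x,2\rho)$. The value $\rho=3$ is admissible for every $x\in S$, so for $\rho>3$ we may take $w(x,\rho)=(3/\rho)^qw(x,3)$. Finally, \eqref{eq:dini} follows from \eqref{eq:sum} and $W\leq\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
It suffices to find $\delta=\delta(m,\epsilon,\Lambda)>0$ such that the lemma holds whenever $W(x_0,r)\leq\delta$. Indeed, by \eqref{eq:sum} there is always a radius $r'\in[r\exp(-2\Lambda/\delta),r]$ with $W(x_0,r')\leq\delta$, and by \eqref{eq:doubling} the functions for $r'$ also serve for $r$.

Suppose that no $\delta$ and $C$ work. Take a counterexample $u_n$ for $\delta=1/n$ and $C=n$. Translate, and rescale the domain and the target, so that $x_0=0$, $r=1$ and $E(0,1)=1$. By \eqref{eq:height}, the corresponding $g_n$ and $f_n$ are bounded in $L^1(B_1)$. Along a subsequence they converge weakly on $B:=B_{1/2}$ to measures $g\geq0$ and $f$, and $I_n(0,1)\to\alpha\geq1+\epsilon$. The measure $e:=\tr g$ is nonzero, since \eqref{eq:doubling} bounds $E_n(0,1/4)$ from below. By \eqref{eq:stat} and \eqref{eq:pinch}, the following linear equations hold for distributions on $B$:
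\begin{equation}\label{eq:limit}
\nabla e=2\dv g,\qquad\Delta f=e,\qquad gy=\alpha\nabla f,\qquad y\cdot\nabla f=2\alpha f.
\end{equation}

Consider the linear subspace
\[
V:=\Big\{\int\nabla\psi\,de\ :\ \psi\in C_c^\infty(B),\ \int\psi\,de=0\Big\}\subset\R^m.
\]
Suppose that $\dim V\geq2$, and choose $\psi_1,\psi_2$ giving orthonormal vectors of $V$. Fix $\chi\in C_c^\infty(B)$ with $\int\chi\,de=1$. For large $n$, we can subtract from each $\psi_i$ a multiple of $\chi$ tending to zero, so that its integral against $e_n$ vanishes. The Gram--Schmidt process then gives functions as in the lemma for $u_n$, with gradients bounded independently of $n$. This contradicts the choice of $u_n$.

After a rotation, $V$ therefore lies in the first coordinate axis. Fix $j\geq2$. The functional $\psi\mapsto\int\partial_j\psi\,de$ vanishes on the kernel of $\psi\mapsto\int\psi\,de$, so $\partial_je$ is a constant multiple of $e$. By \eqref{eq:limit}, the operator $y\cdot\nabla$ multiplies $e$ by $2\alpha-2$ and $\partial_je$ by $2\alpha-3$. Hence $\partial_je=0$.

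It follows that $\sum_i\partial_ig_{ij}=0$ and that $\partial_jf$ is a harmonic function. The harmonic function $\partial_j^2f$ is homogeneous of degree $2\alpha-2>0$, so it vanishes at the origin. Let $\phi\in C_c^\infty(B)$ be nonnegative, radial, and constant near $0$, and write $\nabla\phi=\eta y$ with $\eta$ smooth. Testing $\sum_i\partial_ig_{ij}=0$ with $y_j\phi$, and using \eqref{eq:limit} and the mean value property, we get
\[
\int\phi\,dg_{jj}=-\int\eta y_j\,d(gy)_j=-\alpha\int\partial_j\phi\,\partial_jf=\alpha\int\phi\,\partial_j^2f=0.
\]
So $g_{jj}=0$ for every $j\geq2$. As $g\geq0$, its only nonzero entry is $g_{11}=e$. The first equation of \eqref{eq:limit} now gives $\partial_1e=2\partial_1e$. Thus $\nabla e=0$, and $(2\alpha-2)e=y\cdot\nabla e=0$. This is impossible, because $\alpha>1$ and $e\neq0$.
\end{proof}

\section{Minkowski-Type Estimate}\label{sec:mink}

From now on $S$ is a nonempty $(k,q,M)$-flat set and $\mu$ is a Borel probability measure on $S$. In this section $C$ depends only on $m,q,M$. Matrices carry the Hilbert--Schmidt norm, and
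\[
\kappa(r):=\sup_{y\in\R^m}\mu(B_r(y)).
\]

Let $\xi$ be a random point with law $\mu$, and let $(b_t)$ be an independent standard Brownian motion in $\R^m$. We observe the process $Y_t:=t\xi+b_t$, whose filtration we denote by $(\F_t)$. For $t>0$,
\[
y_t:=Y_t/t=\xi+r_tZ_t,\qquad\text{where }r_t:=t^{-1/2},\quad Z_t:=t^{-1/2}b_t.
\]
The vector $Z_t$ is standard Gaussian, so at time $t$ we see $\xi$ at scale $r_t$.

\begin{definition}
The {\bf posterior measure} is $\mu_t:=p_t\mu$, where
\[
p_t(x):=\frac{\exp(x\cdot Y_t-t|x|^2/2)}{\Phi(t,Y_t)},\qquad\Phi(t,z):=\int\exp(x\cdot z-t|x|^2/2)\,d\mu(x).
\]
Its mean is $a_t=\nabla\log\Phi(t,Y_t)$ and its covariance matrix is $A_t=\nabla^2\log\Phi(t,Y_t)$.

The {\bf rescaled covariance} is $\Sigma_t:=tA_t$, with eigenvalues $\lambda_1\geq\dots\geq\lambda_m\geq0$. Let $P_t$ be the orthogonal projection onto the span of the first $k$ eigenvectors, chosen as a Borel function of $\Sigma_t$, and put
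\[
Q_t:=\Id-P_t,\qquad\beta_t:=\tr(Q_t\Sigma_t)=\lambda_{k+1}+\dots+\lambda_m.
\]
\end{definition}

For orientation, if $\mu$ were Lebesgue measure on a $k$-plane, then $\Sigma_t$ would be the projection onto the directions of that plane. The next proposition bounds the total deviation from this model.

\begin{proposition}\label{prop:entropy}
We have
\begin{equation}\label{eq:beta}
\int_1^\infty\Ex\beta_t\,\frac{dt}t\leq C,
\end{equation}
and, for every $T\geq1$,
\begin{equation}\label{eq:main}
\int_1^T\Ex|\Sigma_t-P_t|^2\,\frac{dt}t\leq C+2\log\frac{\kappa(r_T)}{r_T^k}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:mink}]
Choose a maximal set of points $x_1,\dots,x_N\in S$ with mutual distances at least $2r$, and let $\mu$ be the uniform probability measure on them. Then $\kappa(r)=1/N$. The left side of \eqref{eq:main} is nonnegative, so taking $T=r^{-2}$ gives $N\leq Cr^{-k}$. The balls $B_{3r}(x_i)$ cover $B_r(S)$, and both estimates follow.
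\end{proof}

To prove the proposition we use the following standard properties of the posterior measure, whose short proofs we include.

\begin{lemma}\label{lem:post}
The measure $\mu_t$ is the conditional law of $\xi$ given $\F_t$. Moreover:
\begin{enumerate}
\item $\Sigma_T-\int_1^T(\Sigma_t-\Sigma_t^2)\frac{dt}t$ is a continuous martingale for $T\geq1$;
\item $2\,\Ex\log p_T(\xi)=\int_0^T\Ex\tr A_t\,dt$;
\item $p_t(x)\geq\exp(-|Z_t|^2)/\big(C\kappa(r_t)\big)$ for all $x\in B_{r_t}(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cameron--Martin formula, the law of $(Y_s)_{s\leq t}$ given $\xi=x$ has density $\exp(x\cdot Y_t-t|x|^2/2)$ with respect to Wiener measure. The first assertion is thus Bayes' rule. Since $S\subset\overline B_1(0)$, we have $|a_t|\leq1$ and $\tr A_t\leq1$, so the local martingales below are martingales.

(1) Both $a_t=\Ex[\xi\,|\,\F_t]$ and $A_t+a_t\otimes a_t=\Ex[\xi\otimes\xi\,|\,\F_t]$ are continuous martingales. By It\^o's formula, $a_t=\nabla\log\Phi(t,Y_t)$ has quadratic variation $\int_0^tA_s^2\,ds$. So $a_t\otimes a_t-\int_0^tA_s^2\,ds$ is a martingale, and by subtraction so is $A_t+\int_0^tA_s^2\,ds$. Now apply the product rule to $tA_t$.

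(2) We work in the filtration generated by $\xi$ and $b$. Since $\partial_t\Phi+\frac12\Delta\Phi=0$, It\^o's formula gives $d\log\Phi(t,Y_t)=a_t\cdot dY_t-\frac12|a_t|^2dt$. As $dY_t=\xi\,dt+db_t$, it follows that
\[
d\log p_t(\xi)=(\xi-a_t)\cdot db_t+\tfrac12|\xi-a_t|^2\,dt.
\]
Take expectations, using $p_0=1$ and $\Ex|\xi-a_t|^2=\Ex\tr A_t$.

(3) Write $r=r_t$. Completing the square,
\[
p_t(x)=\frac{\exp(-|x-y_t|^2/2r^2)}{\int\exp(-|x'-y_t|^2/2r^2)\,d\mu(x')}.
\]
Summing over a grid of cubes of diameter $r$ bounds the denominator by $C\kappa(r)$. For $x\in B_r(\xi)$ we have $|x-y_t|^2/2r^2\leq1+|Z_t|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Let $t\geq1$. By the variational characterization of eigenvalues, every affine $k$-plane $L$ satisfies
\[
\beta_t\leq r_t^{-2}\int\dist(x,L)^2\,d\mu_t(x).
\]
Let $x_0$ be a point of $S$ nearest to $y_t$, and take the plane given by Definition \ref{def:flat} for $x_0$ and $r_t$. Every $x\in S$ has $|x-x_0|\leq2|x-y_t|$, so \eqref{eq:flat} applies with $\rho=\rho(x):=r_t+2|x-y_t|$. Hence
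\[
\beta_t\leq\int\big(\rho(x)/r_t\big)^q\,w(x,\rho(x))\,d\mu_t(x).
\]
The plane has disappeared, so it need not be chosen measurably. Since $\mu_t$ is the conditional law of $\xi$, and $\rho(\xi)=(1+2|Z_t|)r_t$, we obtain
\[
\Ex\beta_t\leq\Ex\big[\tau^q\,w(\xi,\tau r_t)\big],
\]
where $\tau=1+2|Z|$ for a standard Gaussian vector $Z$ independent of $\xi$. By Fubini's theorem and \eqref{eq:dini}, the integral of the right side against $dt/t$ is at most $2M\,\Ex\tau^q$. This proves \eqref{eq:beta}.

Parts (2) and (3) of Lemma \ref{lem:post} give the first line below, and part (1) gives the second:
\begin{align*}
2\log\frac1{\kappa(r_T)}-C\leq2\,\Ex\log p_T(\xi)&\leq1+\int_1^T\Ex\tr\Sigma_t\,\frac{dt}t,\\
0\leq\Ex\tr\Sigma_T&\leq1+\int_1^T\Ex\tr(\Sigma_t-\Sigma_t^2)\,\frac{dt}t.
\end{align*}
Add them, and use the identity
\[
\tr(2\Sigma_t-\Sigma_t^2)=k+2\beta_t-|\Sigma_t-P_t|^2.
\]
Since $k\log T=2\log r_T^{-k}$, the estimate \eqref{eq:main} follows from \eqref{eq:beta}.
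\end{proof}

\section{Rectifiability}\label{sec:rect}

When $\mu$ is $k$-dimensional, the right side of \eqref{eq:main} stays bounded as $T\to\infty$. We show that the approximating planes then stop turning. Constants may now depend on $\mu$.

\begin{lemma}\label{lem:conv}
Suppose that $\kappa(r)\leq Cr^k$ for all $r>0$. Then, almost surely, $(\Id-\Sigma_t)^2$ converges as $t\to\infty$ to an orthogonal projection $Q$ of rank $m-k$, and
\begin{equation}\label{eq:conv}
\lim_{T\to\infty}\int_{T/4}^T|Q_t-Q|^2\,\frac{dt}t=0.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:entropy},
\begin{equation}\label{eq:finite}
\Ex\int_1^\infty\big(|\Sigma_t-P_t|^2+\beta_t\big)\frac{dt}t<\infty.
\end{equation}
Fix a unit vector $v$, and put
\[
\zeta_t:=(\Id-\Sigma_t)v,\qquad\varphi_t:=(1+|\zeta_t|^2)^{1/2},\qquad h_t:=\frac{\zeta_t\cdot\Sigma_t\zeta_t}{\varphi_t}\geq0.
\]
By Lemma \ref{lem:post}(1), $\zeta_T+\int_1^T\Sigma_t\zeta_t\frac{dt}t$ is a martingale. The function $(1+|\zeta|^2)^{1/2}$ is convex with bounded gradient, so It\^o's formula shows that
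\[
U_T:=\varphi_T+\int_1^Th_t\,\frac{dt}t
\]
is a nonnegative submartingale.

We check that $U$ is bounded in $L^1$. The conditional mean minimizes the mean square error, so $\Ex\tr\Sigma_T=T\,\Ex|\xi-a_T|^2\leq T\,\Ex|\xi-y_T|^2=m$. Hence $\Ex\varphi_T\leq m+2$. In an eigenbasis of $\Sigma_t$,
\[
h_t=\sum_{i=1}^m\frac{\lambda_i(1-\lambda_i)^2v_i^2}{\varphi_t},\qquad|(1-\lambda_i)v_i|\leq\varphi_t,\qquad|\lambda_iv_i|\leq2\varphi_t.
\]
The $i$th term is therefore at most $2(1-\lambda_i)^2$, and also at most $\lambda_i+\lambda_i^2$. Using the first bound for $i\leq k$ and the second for $i>k$, we get $h_t\leq2|\Sigma_t-P_t|^2+\beta_t$. By \eqref{eq:finite}, $\int_1^\infty h_t\frac{dt}t$ has finite expectation.

Thus $U_T$ converges almost surely, and so does $|\zeta_T|^2=v\cdot(\Id-\Sigma_T)^2v$. By polarization, $(\Id-\Sigma_t)^2$ converges almost surely to a matrix $Q$. In particular almost every path of $\Sigma_t$ is bounded. Along such a path, since $Q_t=(\Id-P_t)^2$, the quantity $|(\Id-\Sigma_t)^2-Q_t|$ is at most a constant times $|\Sigma_t-P_t|$. Now \eqref{eq:conv} follows from \eqref{eq:finite}. It shows that $Q$ is the limit of a sequence of the projections $Q_t$, so $Q$ is an orthogonal projection of rank $m-k$.
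\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Theorem \ref{thm:mink} gives $\Ha^k(S)<\infty$, which settles the case $k=0$. Let $k\geq1$. By Theorem \ref{thm:classical}(1), the compact sets
\[
S_j:=\{x\in S:\Ha^k(S\cap B_r(x))\leq jr^k\text{ for all }r>0\},\qquad j=1,2,\dots,
\]
cover $\Ha^k$-almost all of $S$. It suffices to treat one $S_j$ of positive measure. Let $\mu$ be the normalized restriction of $\Ha^k$ to $S_j$. Then $\kappa(r)\leq Cr^k$, so Lemma \ref{lem:conv} provides a random projection $Q$. Define
\[
D(r):=r^{-k-2}\int_{B_r(\xi)}|Q(y-\xi)|^2\,d\mu(y),\qquad\theta_t:=t\int|Q_t(y-\xi)|^2\,d\mu_t(y).
\]
We claim that $D(r)\to0$ almost surely as $r\to0$.

Given $\F_t$, the point $\xi$ has law $\mu_t$, so $\Ex\theta_t=2\,\Ex\beta_t$. By \eqref{eq:beta}, the integral $\int_1^\infty\theta_t\frac{dt}t$ is almost surely finite. Lemma \ref{lem:post}(3) and the bound on $\kappa$ give
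\[
\exp(-|Z_t|^2)\,D(r_t)\leq C\theta_t+C|Q_t-Q|^2.
\]
Also $D(r_T)\leq2^{k+2}D(r_t)$ for $T/4\leq t\leq T$. Integrating over this interval and using \eqref{eq:conv}, we find that almost surely
\begin{equation}\label{eq:last}
\lim_{T\to\infty}D(r_T)\,G_T=0,\qquad\text{where }G_T:=\int_{T/4}^T\exp(-|Z_t|^2)\,\frac{dt}t.
\end{equation}

By Fubini's theorem, for $\mu$-almost every $x$ both Lemma \ref{lem:conv} and \eqref{eq:last} hold with $\xi=x$ for almost every Brownian path. Fix such an $x$. Then $\Sigma_t$ is a function of $t$ and $b_t$ alone, so $Q=\lim(\Id-\Sigma_t)^2$ is measurable with respect to the tail $\sigma$-field of $b$. Hence $Q$ is almost surely constant, and the function $D$ is deterministic. On the other hand $G_T$ is positive, and by Brownian scaling its law does not depend on $T$. So \eqref{eq:last} forces $D(r)\to0$, as claimed.

For such a point $x$ and any $s,\eta>0$, Chebyshev's inequality outside $B_{\eta r}(x)$ gives
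\[
r^{-k}\mu\big(\{y\in B_r(x):|Q(y-x)|\geq s|y-x|\}\big)\leq C\eta^k+\frac{D(r)}{s^2\eta^2}.
\]
Let $r\to0$ and then $\eta\to0$. By Theorem \ref{thm:classical}(2), $S_j$ is countably $k$-rectifiable.
\end{proof}

\end{document}
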